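\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}

\title[Gradient images and boundary profiles]{Gradient images and the boundary profile law for inverse-power absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For \(\Delta u=\lambda u^{-p}\) in the plane, with \(\lambda>0\) and \(0<p<1\), Long, Tao and Zou proved a profile law that holds uniformly at moving points of a \(C^{1,\eta}\) boundary arc, together with the local energy constant \(8p(1-p)/(1+p)^2\). We give a shorter, self-contained proof of the full theorem. After a power change of the unknown, the gradient image of a half-plane limit cannot touch certain hyperbolas from outside. Moving these hyperbolas shows that the limit is one-dimensional or satisfies Modica's inequality, and a Hamiltonian identity settles the second case. The proof uses no monotonicity formula, no classification of homogeneous solutions and no moving planes.
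\end{abstract}
\maketitle

\section{\bf Introduction}

Let \(\Omega\) be a planar domain lying on one side of a boundary arc \(\Gamma\) of class \(C^{1,\eta}\), \(0<\eta<1\), and let \(d\) denote the distance to \(\partial\Omega\). We study the local problem
\begin{equation}\label{eq:problem}
 \left\{
 \begin{aligned}
  &\Delta u=\lambda u^{-p},\quad u>0 &&\text{in \(\Omega\) near \(\Gamma\)},\\
  &u=0 &&\text{on }\Gamma,
 \end{aligned}
 \right.
 \qquad\lambda>0,\quad 0<p<1,
\end{equation}
for functions that are \(C^2\) inside and continuous up to \(\Gamma\). It describes the smooth part of the boundary in the absorption case of Maz'ya's Problem~50 \cite{Mazya}. The inward slope of a solution may vanish, and the linearized potential \(\lambda pu^{-1-p}\) then has the critical size \(d^{-2}\).

\medskip
Hu, Long, Tao, Wu and Zou obtained the optimal boundary regularity on \(C^2\) arcs and the blow-up at a fixed point of zero slope \cite[Theorem~1.12]{HLTWZ}. Long, Tao and Zou then let the base point and the solution vary \cite[Theorem~3.1]{LTZ}. They showed that \(d^2\) times the potential is, up to a uniformly small error, an explicit function of a rescaled slope, and they computed the resulting local energy constant. This theorem is the basis of their count of solutions near the minimum Martin mass \cite[Theorem~5.4]{LTZ}. For the Alt--Phillips equation with a positive power on the right side, a half-space classification is given by Wang and Yu \cite{WangYu}.

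\medskip
Theorem~\ref{thm:main} below is \cite[Theorem~3.1]{LTZ}, with the same hypotheses and conclusions. We give a new proof and do not revisit its applications. The difficulty is to classify the half-plane limits, which could a priori vanish at interior points. The proof in \cite[Sections~3.2--3.3]{LTZ} has four stages. It derives an off-center version of the Weiss monotonicity formula \cite{Weiss}. It classifies the homogeneous solutions in the half-plane and in the plane, and compares their energies to exclude interior zeros. It proves monotonicity by the rotating lines of Farina and Sciunzi \cite{FarinaSciunzi}. Finally, it applies a maximum principle to the quotient of the two partial derivatives.

\medskip
We replace these stages by one pointwise computation and one integration by parts. A suitable multiple \(\varphi\) of \(v^{(1+p)/2}\), where \(v\) is the limit, satisfies
\[
 \varphi\Delta\varphi=\alpha(1-|\nabla\varphi|^2),\qquad \alpha=\frac{1-p}{1+p}.
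\]
Lemma~\ref{lem:barrier} shows that \(\nabla\varphi\) cannot touch from outside a hyperbola \(\xi_1^2/(1+c)-\xi_2^2/c=1\), in any orientation. By varying \(c\) and the orientation, we confine \(\nabla\varphi\) to the union of the closed unit disc and the vertical ray. If \(\nabla\varphi\) leaves the disc, one-dimensionality is immediate. If it does not, the Hamiltonian identity gives the zero-slope profile. Interior positivity and monotonicity come out at the end and never have to be proved separately.

\medskip
Cutting a planar gradient image with level sets of nonconvex functions is an idea of De Silva and Savin \cite{DeSilvaSavin}, who used it for degenerate convex functionals; see also \cite{Mooney}. What we add is the family of hyperbolas adapted to this equation and the sweeping argument. The change of unknown is standard in the Alt--Phillips problem \cite{AltPhillips}. The bound \(|\nabla\varphi|\le1\) is Modica's inequality \cite{Modica}, and the Hamiltonian identity is of the kind studied by Gui \cite{Gui}. Smyrnelis \cite{Smyrnelis} combined Modica's inequality with the planar stress tensor for entire solutions. The estimates in Section~\ref{sec:bounds} are known from \cite{HLTWZ,LTZ}, and we include short proofs. The final passage from the classification to the theorem follows \cite[Section~3.4]{LTZ}. No result of these two papers is assumed.

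\section{\bf Gradient and Morrey bounds}\label{sec:bounds}

Throughout the paper,
\[
 \gamma=\frac2{1+p}\in(1,2),\qquad \alpha=\gamma-1,\qquad
 A=(\gamma\alpha)^{-1/(1+p)},\qquad W(\sigma)=\frac{\sigma^{1-p}}{1-p}.
\]
We write \(z=(x,y)=x+iy\), \(\HH=\{y>0\}\) and \(B_r^+=B_r\cap\HH\). In this section \(\lambda=1\). The equation is then preserved by the scaling \(u\mapsto r^{-\gamma}u(r\,\cdot)\), as is the H\"older seminorm \([\nabla u]_\alpha\).

\subsection{An interior bound for the absorption term}

\begin{lemma}\label{lem:interior}
If \(u>0\) solves \(\Delta u=u^{-p}\) in a disc \(B_{4r}\), then \(\int_{B_r}u^{-p}\le C_p\,r^\gamma\).
\end{lemma}

\begin{proof}
By scaling we take \(r=1\). Put \(f=u^{-p}\), \(q=|\nabla u|\) and \(M=q^2-2W(u)\). Where \(q>0\), choose axes with \(\nabla u=(0,q)\). Then
\[
 \nabla M=2q(u_{12},-u_{11}),\qquad
 \Delta M=2|D^2u|^2-2f^2=4(u_{11}^2+u_{12}^2-fu_{11}).
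\]
This gives the classical identity \(q^2\Delta M=|\nabla M|^2+2f\,\nabla M\cdot\nabla u\). Where \(M>0\), it can be written as
\begin{equation}\label{eq:logM}
 q^2\Delta\log M=-2W(u)|Y|^2+2f\,Y\cdot\nabla u,\qquad Y=\nabla\log M .
\end{equation}

Let \(\zeta=9-|z|^2\) and \(k=q/(1+u)\). Suppose that \(\zeta^2M/(1+u)^2\) has a positive maximum in \(B_3\). We claim that \(\zeta k\le C_p\) at the maximum point, and may assume that \(\zeta k>12\) there. At that point
\[
 Y=\frac{2\nabla u}{1+u}-\frac{2\nabla\zeta}{\zeta},\qquad
 \frac{2|\nabla\zeta|}{\zeta}\le\frac{12}\zeta<k,
\]
so \(|Y|\le3k\) and \(Y\cdot\nabla u\ge qk\). By \eqref{eq:logM},
\[
 0\ge\Delta\log\frac{\zeta^2M}{(1+u)^2}
 \ge\Bigl(-\frac{18W(u)}{(1+u)^2}+\frac{2f}{1+u}\Bigr)
   +\Bigl(2k^2-\frac{2f}{1+u}\Bigr)-\frac{72}{\zeta^2}.
\]
The terms containing \(f\) cancel and \(W(u)\le C_p(1+u)^2\), which proves the claim.

Since \(M\le q^2\), it follows in all cases that \(M\le C_p(1+u)^2\) on \(B_2\). Hence \(|\nabla\log(1+u)|\le C_p\) on \(B_2\). If \(u\ge1\) on \(B_1\), the required integral is at most \(\pi\). Otherwise \(u\le C_p\) on \(B_2\). A fixed cutoff \(0\le\chi\in C_c^\infty(B_2)\), equal to one on \(B_1\), then gives \(\int_{B_1}u^{-p}\le\int u\Delta\chi\le C_p\).
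\end{proof}

\subsection{H\"older continuity of the gradient up to the arc}

Let \(F\) be a conformal map of a half-disc onto the part of \(\Omega\) near a subarc of \(\Gamma\), taking the diameter to that subarc. We call the chart \(F\) \emph{regular} if it is injective and \(C^1\) on the closed half-disc, with \(F'\ne0\) there. By the Kellogg--Warschawski theorem \cite[Theorems~3.5 and~3.6]{Pommerenke}, a conformal half-disc chart of a \(C^{1,\eta}\) arc is regular on every smaller half-disc.

\begin{lemma}\label{lem:boundary}
Let \(F\) be regular on \(B_8^+\), and let \(u\le N\) solve \eqref{eq:problem} in \(F(B_8^+)\) with \(\lambda=1\). Then \(\|u\circ F\|_{C^{1,\alpha}(\overline{B_2^+})}\le C\), where \(C\) depends only on \(p\), \(F\) and \(N\).
\end{lemma}

\begin{proof}
Put \(v=u\circ F\). Let \(g\) equal \(\Delta v=|F'|^2v^{-p}\) on \(B_4^+\), extended oddly to \(B_4\) and by zero outside. The map \(F\) is bi-Lipschitz, so a change of variables and Lemma~\ref{lem:interior} give \(\int_{B_r(z)}|g|\le Cr^\gamma\) whenever \(z\in B_4^+\) and \(r\le c\operatorname{Im}z\), for a fixed small \(c>0\).

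The same bound holds for every disc. Indeed, consider the part in \(B_4^+\) of a disc of radius \(r\). Its points at heights above \(r\) are covered by a bounded number of admissible discs of radius \(cr\). Its points at heights between \(2^{-k}r\) and \(2^{1-k}r\), \(k\ge1\), are covered by \(O(2^k)\) admissible discs of radius \(c2^{-k}r\). Since \(\gamma>1\), we have \(\sum_k2^k(2^{-k}r)^\gamma\le Cr^\gamma\).

Let \(h=(2\pi)^{-1}\log|\cdot|*g\). Summation over dyadic annuli bounds \(h\) and \(\nabla h\) on \(B_4\). For \(|z-z'|=r\), it also gives
\[
 |\nabla h(z)-\nabla h(z')|
 \le C\sum_{k\ge0}(2^{-k}r)^{\gamma-1}+Cr\sum_{k\ge0}(2^kr)^{\gamma-2}\le Cr^\alpha .
\]
Here the first sum comes from \(B_{2r}(z)\), and the second from the difference of the kernels outside that disc. As \(h\) is odd in \(y\), the bounded harmonic function \(v-h\) on \(B_4^+\) vanishes continuously on the diameter. Schwarz reflection and interior estimates finish the proof.
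\end{proof}

\section{\bf Boundary profiles and the local energy constant}\label{sec:profiles}

\subsection{The profile law}

For \(B\ge0\), let \(w_B\) be the solution of \(w''=w^{-p}\) with \(w(0)=0\) and \(w'(0)=B\), given by
\begin{equation}\label{eq:wB}
 y=\int_0^{w_B(y)}\bigl(B^2+2W(\sigma)\bigr)^{-1/2}\dd\sigma .
\end{equation}
Then \(w_0(y)=Ay^\gamma\). The value \(w_B(1)\) is continuous and increasing in \(B\), and is at least \(B\). We set \(w_\infty(1)=\infty\). For \(a,b>0\) put
\[
 \Theta(a,b)=p\int_0^1\bigl((1-\tau)a+\tau b\bigr)^{-1-p}\dd\tau .
\]
By dominated convergence, \(\Theta\) extends continuously to \((0,\infty]^2\), with value zero when an argument is infinite. The secant and linearized potentials are
\[
 V_{u,\widetilde u}=\lambda\,\Theta(u,\widetilde u),\qquad V_u=V_{u,u}=\lambda pu^{-1-p}.
\]
Their one-dimensional counterparts are
\[
 \Psi_p(B,\widetilde B)=\Theta\bigl(w_B(1),w_{\widetilde B}(1)\bigr),\qquad
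 \Phi_p(B)=\Psi_p(B,B).
\]
The function \(\Psi_p\) is continuous on the compact set \([0,\infty]^2\), and its maximum is
\[
 h_p=\Psi_p(0,0)=p\gamma\alpha=\frac{2p(1-p)}{(1+p)^2}.
\]
In a chart \(F\), the rescaled slope at base point \(s\) and height \(t>0\) is
\[
 B_u(s,t)=\frac{\partial_y(u\circ F)(s,0)}{(\lambda|F'(s)|^2)^{1/(1+p)}\,t^\alpha}.
\]
Finally, the local energy constant of a potential \(V\ge0\) at \(P\in\Gamma\) is
\[
 b_P(V)=\lim_{\rho\downarrow0}\ \sup_{0\ne f\in H^1_0(\Omega\cap B_\rho(P))}
 \frac{\int Vf^2}{\int|\nabla f|^2}.
\]

\begin{theorem}\label{thm:main}
Let \(F\) be a conformal half-disc chart of the \(C^{1,\eta}\) arc \(\Gamma\), and let \(I\) be a compact subinterval of its open diameter. Let \(\mathcal U\) be a family of solutions of \eqref{eq:problem} that are defined and uniformly bounded in a fixed neighborhood of \(F(I)\) in \(\Omega\). Then their inward slopes \(\partial_\nu u\) exist and are continuous near \(F(I)\). At \(X=F(s+it)\),
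\begin{align}
 d(X)^2V_u(X)&=\Phi_p\bigl(B_u(s,t)\bigr)+o(1),\label{eq:law}\\
 d(X)^2V_{u,\widetilde u}(X)&=\Psi_p\bigl(B_u(s,t),B_{\widetilde u}(s,t)\bigr)+o(1)\label{eq:secant}
\end{align}
as \(t\downarrow0\), uniformly for \(s\in I\) and \(u,\widetilde u\in\mathcal U\). In particular, \(d^2V_{u,\widetilde u}\le h_p+o(1)\) uniformly. For \(P\in F(I)\),
\begin{equation}\label{eq:energy}
 b_P(V_{u,\widetilde u})=
 \begin{cases}
  \dfrac{8p(1-p)}{(1+p)^2}&\text{if }\partial_\nu u(P)=\partial_\nu\widetilde u(P)=0,\\[8pt]
  0&\text{if at least one of these slopes is positive.}
 \end{cases}
\end{equation}
\end{theorem}

A single pair of solutions is bounded near each point of the arc, so \eqref{eq:energy} holds at every such point. The theorem will follow from the next classification.

\begin{proposition}\label{prop:liouville}
Let \(v\in C^1(\overline\HH)\) be nonnegative, with \(v=0\) on \(\partial\HH\) and \(L=[\nabla v]_{\alpha;\HH}<\infty\). Assume that \(D=\{v>0\}\) is dense in \(\HH\), that \(\Delta v=v^{-p}\) in \(D\), and that the Hamiltonian identity
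\begin{equation}\label{eq:hamiltonian}
 \partial_y\bigl(2W(v)+v_x^2-v_y^2\bigr)=2\,\partial_x(v_xv_y)
\end{equation}
holds in distributions on \(\HH\). Then \(v(x,y)=w_B(y)\), where \(B=v_y(0,0)\).
\end{proposition}

\subsection{The gradient image of a half-plane limit}

Let \(v\) be as in Proposition~\ref{prop:liouville}, and let \(\nu=(0,1)\). On \(D\) define \(\varphi>0\) by \(v=A\varphi^\gamma\). Since \(2W(v)=(A\gamma\varphi^\alpha)^2\), we have
\begin{equation}\label{eq:gradphi}
 \nabla\varphi=\frac{\nabla v}{A\gamma\varphi^\alpha}=\frac{\nabla v}{\sqrt{2W(v)}},
\end{equation}
and the equation becomes
\begin{equation}\label{eq:phi}
 \varphi\Delta\varphi=\alpha\bigl(1-|\nabla\varphi|^2\bigr).
\end{equation}
Let \(\G\) be the closure of \(\nabla\varphi(D)\) in \(\R^2\).

\begin{lemma}\label{lem:image}
The set \(\G\) has the following properties.
\begin{enumerate}
\item[(a)] It lies within a bounded distance of the ray \([0,\infty)\nu\).
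\item[(b)] For each \(\xi\in\G\) there is a smooth positive solution \(\psi\) of \eqref{eq:phi} in a disc about \(0\) such that \(\nabla\psi(0)=\xi\) and \(\nabla\psi\) takes all its values in \(\G\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) it suffices to show that
\begin{equation}\label{eq:ray}
 \Bigl|\nabla\varphi-\frac{\varphi}{\gamma y}\,\nu\Bigr|\le C\qquad\text{in }D .
\end{equation}
The derivative \(v_x\) vanishes on \(\partial\HH\), and \(v/y\) is the mean of \(v_y\) over a vertical segment. Hence \(|\nabla v-(v/y)\nu|\le2Ly^\alpha\). Division by \(A\gamma\varphi^\alpha\) gives \eqref{eq:ray} where \(\varphi\ge y\). If instead \(r=\varphi(z)<y\), we move a distance \(r\) from \(z\) in the direction opposite to \(\nabla v(z)\). We stay in \(\HH\), so
\[
 0\le Ar^\gamma-r|\nabla v(z)|+Lr^\gamma .
\]
Thus \(|\nabla\varphi(z)|\le C\), and \eqref{eq:ray} holds again.

For (b), choose \(z_j=(x_j,y_j)\in D\) with \(\nabla\varphi(z_j)\to\xi\), and put \(r_j=\varphi(z_j)\). By \eqref{eq:ray}, the ratios \(r_j/y_j\) are bounded. The functions \(v_j=r_j^{-\gamma}v(z_j+r_j\,\cdot)\) are therefore defined on a fixed disc about \(0\). They satisfy
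\[
 v_j(0)=A,\qquad \nabla v_j(0)\to A\gamma\xi,\qquad[\nabla v_j]_\alpha\le L .
\]
On a smaller fixed disc they lie between \(A/2\) and \(2A\), and hence solve \(\Delta v_j=v_j^{-p}\). By interior Schauder estimates, a subsequence converges locally in \(C^2\) to a smooth positive solution \(A\psi^\gamma\). Each value of \(\nabla\psi\) is a limit of values \(\nabla\varphi(z_j+r_jz)\), so it belongs to \(\G\).
\end{proof}

\subsection{Sweeping by hyperbolas}

For a unit vector \(e\) and \(c>0\), let \(\xi_1,\xi_2\) be the coordinates of \(\xi\) in the frame \((e,e^\perp)\), and set
\[
 K(e,c)=\Bigl\{\xi\in\R^2:\ \xi_1>0,\ \ \frac{\xi_1^2}{1+c}-\frac{\xi_2^2}{c}\ge1\Bigr\}.
\]
This is the closed convex region bounded by one branch of a hyperbola. Its vertex is \(\sqrt{1+c}\,e\), and it lies outside the closed unit disc. Its asymptotic directions are the unit vectors whose angle with \(e\) is at most
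\[
 \theta_c=\arctan\sqrt{c/(1+c)}<\pi/4 .
\]

\begin{lemma}\label{lem:barrier}
Let \(\psi\) be a smooth positive solution of \eqref{eq:phi} near \(0\). If \(\nabla\psi\) takes no value in the interior of \(K(e,c)\), then \(\nabla\psi(0)\notin K(e,c)\).
\end{lemma}

\begin{proof}
The equation is invariant under rotations, so we work in the frame \((e,e^\perp)\). Write \(Q(\xi)=a\xi_1^2-b\xi_2^2\), where \(a=1/(1+c)\) and \(b=1/c\). Note that \(b-a=ab\). Suppose that \(\xi=\nabla\psi(0)\) lies on \(\partial K(e,c)\). Then \(Q(\nabla\psi)\) has a local maximum at \(0\), with value one. Put
\[
 n=(a\xi_1,-b\xi_2),\qquad \tau=(b\xi_2,a\xi_1)/|n|,\qquad m=|\xi|^2-1>0 .
\]
We have \(n\cdot\xi=Q(\xi)=1\) and \(|n|^2-ab|\xi|^2=(a-b)Q(\xi)=-ab\). Consequently
\[
 |n|^2=abm,\qquad Q(\tau)=-\frac{ab\,Q(\xi)}{|n|^2}=-\frac1m .
\]

At \(0\), the first-order condition reads \(D^2\psi\,n=0\). A symmetric \(2\times2\) matrix that annihilates \(n\) is its trace times \(\tau\otimes\tau\). Hence
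\[
 D^2\psi=(\Delta\psi)\,\tau\otimes\tau,\qquad\text{where}\quad\Delta\psi=-\alpha m/\psi .
\]
Differentiating \eqref{eq:phi} in the direction \(n\) gives
\[
 \Delta\psi+\psi\,n\cdot\nabla\Delta\psi=-2\alpha\,\xi\cdot D^2\psi\,n=0 .
\]
Therefore, at \(0\),
\begin{align*}
 \tfrac12\Delta\bigl(Q(\nabla\psi)\bigr)
 &=a|\nabla\psi_1|^2-b|\nabla\psi_2|^2+n\cdot\nabla\Delta\psi\\
 &=(\Delta\psi)^2Q(\tau)-\frac{\Delta\psi}{\psi}
  =\frac{\alpha(1-\alpha)\,m}{\psi^2}>0 .
\end{align*}
This is impossible at a local maximum.
\end{proof}

\begin{lemma}\label{lem:sweep}
Every \(\xi\in\G\) with \(|\xi|>1\) is a positive multiple of \(\nu\).
\end{lemma}

\begin{proof}
Let \(\Lambda\) be the set of pairs \((e,c)\) for which the angle between \(e\) and \(\nu\) exceeds \(\theta_c\). For each \(c>0\), the admissible vectors \(e\) form an arc containing \(-\nu\). Hence \(\Lambda\) is connected. Put
\[
 \Lambda_0=\{(e,c)\in\Lambda:\ K(e,c)\cap\G=\varnothing\}.
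\]
By Lemma~\ref{lem:image}(a), \((-\nu,c)\in\Lambda_0\) for large \(c\).

The set \(\Lambda_0\) is open in \(\Lambda\). To see this, suppose that \((e_j,c_j)\to(e,c)\in\Lambda\) and \(\xi^j\in K(e_j,c_j)\cap\G\). If \(|\xi^j|\to\infty\) along a subsequence, then \(\xi^j/|\xi^j|\to\nu\) by Lemma~\ref{lem:image}(a). This makes \(\nu\) an asymptotic direction of \(K(e,c)\), which the definition of \(\Lambda\) excludes. So the points \(\xi^j\) have a cluster point, and it lies in \(K(e,c)\cap\G\).

The set \(\Lambda_0\) is also closed in \(\Lambda\). Suppose that \((e_j,c_j)\in\Lambda_0\) converge to \((e,c)\in\Lambda\). Each interior point of \(K(e,c)\) lies in \(K(e_j,c_j)\) for large \(j\), so \(\G\) misses the interior of \(K(e,c)\). By Lemmas~\ref{lem:image}(b) and~\ref{lem:barrier}, it misses all of \(K(e,c)\).

Thus \(\Lambda_0=\Lambda\). Now let \(\xi=te\) with \(t>1\) and \(e\ne\nu\). For small \(c\) we have \((e,c)\in\Lambda\) and \(\xi\in K(e,c)\). Hence \(\xi\notin\G\).
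\end{proof}

\begin{remark}
The barriers come from the limiting case \(p=0\), \(\alpha=1\). There \(\psi=((1+c)x^2-cy^2)^{1/2}\) solves \eqref{eq:phi}, and its gradient traces the hyperbola. The factor \(1-\alpha\) in Lemma~\ref{lem:barrier} makes the same curves strict barriers when \(p>0\).
\end{remark}

\subsection{Classification in the half-plane}

\begin{proof}[Proof of Proposition~\ref{prop:liouville}]
The function \(M=|\nabla v|^2-2W(v)\) is continuous on \(\overline\HH\). It vanishes at each interior zero of \(v\), because \(v\ge0\) forces \(\nabla v=0\) there. Hence the open set \(U=\{z\in\HH:M(z)>0\}\) is contained in \(D\). By \eqref{eq:gradphi} and Lemma~\ref{lem:sweep},
\[
 v_x=0<v_y\qquad\text{on }U .
\]

Suppose first that \(U\ne\varnothing\). On \(U\) we have \(M_x=0\) and \(M_y=2v_y(v_{yy}-v^{-p})=0\). If \(B^2\), with \(B>0\), is a value of \(M\) on \(U\), the set \(\{M=B^2\}\) is therefore both open and closed in \(\HH\). So \(v_x=0\) and \(v_y=(B^2+2W(v))^{1/2}\) throughout \(\HH\). By \eqref{eq:wB}, \(v=w_B(y)\).

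Suppose next that \(M\le0\) everywhere. Then \(\nabla v=0\) on \(\partial\HH\), so \(|\nabla v|\le Ly^\alpha\). The function
\[
 E=2W(v)+v_x^2-v_y^2=2v_x^2-M
\]
satisfies \(E\ge2v_x^2\) and vanishes on \(\partial\HH\). For \(\chi\in C_c^\infty(\R)\), identity \eqref{eq:hamiltonian} gives
\[
 \int_\R E(x,h)\chi(x)^2\dd x=-4\int_0^h\!\!\int_\R v_xv_y\,\chi\chi'\dd x\dd y\qquad(h>0).
\]
Fix \(T>0\) and let \(J=\int_0^T\!\int_\R E\chi^2\). Integrating over \(0<h<T\) and applying the Cauchy--Schwarz inequality, we obtain
\[
 J\le4LT^\gamma\Bigl(\frac J2\Bigr)^{1/2}\Bigl(T\int_\R\chi'^2\Bigr)^{1/2},
 \qquad\text{so}\qquad J\le8L^2T^{2\gamma+1}\int_\R\chi'^2 .
\]
Take \(\chi=\chi_0(x/R)\), with \(\chi_0=1\) near zero, and let \(R\to\infty\). This gives \(E=0\), that is, \(v_x=0\) and \(M=0\).

Thus \(v=v(y)\), and \(v\) is convex on each component of its positivity set. No component is bounded, since a convex function vanishing at both ends of an interval is not positive inside. By density, \(v>0\) on \((0,\infty)\). The relation \(v'^2=2W(v)\) and \(v(0)=0\) now give \(v'=\sqrt{2W(v)}\), so \(v=w_0\).
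\end{proof}

\subsection{Passage to the curved arc}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing each \(u\) by \(\lambda^{-1/(1+p)}u\) makes \(\lambda=1\) and changes neither the potentials nor \(B_u\). A real translation or dilation of the chart also preserves the value of \(B_u\) at a given point \(X\). After covering \(I\) by finitely many small intervals, we may therefore assume that \(I=[-1,1]\), that \(F\) is regular on \(B_8^+\), and that \(\mathcal U\) is uniformly bounded on \(F(B_8^+)\). Lemma~\ref{lem:boundary} gives the existence and continuity of the slopes, which are nonnegative.

\smallskip
\emph{Blow-up limits.} Take \(u_j\in\mathcal U\), \(s_j\in I\) and \(t_j\to0\) such that \(B_j=B_{u_j}(s_j,t_j)\) tends to some \(B\in[0,\infty]\). Put
\[
 \ell_j=t_j|F'(s_j)|,\qquad v_j(z)=\ell_j^{-\gamma}u_j\bigl(F(s_j+t_jz)\bigr).
\]
On the half-disc of radius \(1/t_j\), Lemma~\ref{lem:boundary} gives \([\nabla v_j]_\alpha\le L\) with \(L\) independent of \(j\). Moreover \(v_j=0\) on the diameter and \(\nabla v_j(0)=(0,B_j)\). If \(B=\infty\), then \(v_j(i)\ge B_j-L\to\infty\).

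If \(B<\infty\), a subsequence converges in \(C^1_{\mathrm{loc}}(\overline\HH)\) to a function \(v\ge0\) with zero boundary values, \([\nabla v]_\alpha\le L\) and \(v_y(0,0)=B\). The equation for \(v_j\) is
\[
 \Delta v_j=a_jv_j^{-p},\qquad a_j(z)=\bigl|F'(s_j+t_jz)/F'(s_j)\bigr|^2 .
\]
The holomorphic quotient tends to one, so \(a_j\to1\) in \(C^1_{\mathrm{loc}}(\HH)\). Hence \(\Delta v=v^{-p}\) where \(v>0\). For \(0\le\chi\in C_c^\infty(\HH)\), the integrals \(\int a_jv_j^{-p}\chi=\int v_j\Delta\chi\) are bounded. Fatou's lemma then shows that \(v>0\) almost everywhere. Direct differentiation gives
\[
 \partial_y\bigl(2a_jW(v_j)+v_{j,x}^2-v_{j,y}^2\bigr)-2\,\partial_x(v_{j,x}v_{j,y})
 =2W(v_j)\,\partial_ya_j ,
\]
and \eqref{eq:hamiltonian} follows in the limit. Proposition~\ref{prop:liouville} identifies \(v\) as \(w_B(y)\), so the whole sequence converges:
\begin{equation}\label{eq:convergence}
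 v_j\to w_B(y)\quad\text{in }C^1_{\mathrm{loc}}(\overline\HH)\qquad\text{if }B<\infty .
\end{equation}
In both cases, \(v_j(i)\to w_B(1)\).

\smallskip
\emph{The uniform law.} Since \(F\) is bi-Lipschitz, for small \(t\) a boundary point nearest to \(F(s+it)\) has the form \(F(s+t\sigma)\), with \(\sigma\) real and bounded. For bounded \(\sigma\),
\[
 |F(s+it)-F(s+t\sigma)|=t|F'(s)|\bigl(|i-\sigma|+o(1)\bigr).
\]
Minimizing over \(\sigma\) gives, uniformly for \(s\in I\),
\begin{equation}\label{eq:distance}
 d\bigl(F(s+it)\bigr)=(1+o(1))\,t|F'(s)| .
\end{equation}
Suppose that \eqref{eq:secant} fails along a sequence \(u_j,\widetilde u_j,s_j,t_j\). After extraction, the two rescaled slopes converge to some \((B,\widetilde B)\in[0,\infty]^2\). Let \(X_j=F(s_j+it_j)\). By homogeneity and continuity of \(\Theta\),
\[
 \ell_j^2\,V_{u_j,\widetilde u_j}(X_j)=\Theta\bigl(v_j(i),\widetilde v_j(i)\bigr)\longrightarrow\Psi_p(B,\widetilde B).
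\]
In view of \eqref{eq:distance} and the continuity of \(\Psi_p\), this is a contradiction. So \eqref{eq:secant} holds uniformly, and \eqref{eq:law} is the case \(\widetilde u=u\).

\smallskip
\emph{The energy constant.} We use Hardy's inequality
\begin{equation}\label{eq:hardy}
 \int_\HH\frac{f^2}{y^2}\le4\int_\HH|\nabla f|^2\qquad\bigl(f\in C_c^\infty(\HH)\bigr),
\end{equation}
in which the constant \(4\) is optimal. It follows from the sharp one-dimensional inequality \cite[Theorem~327]{HLP} on vertical lines. Optimality is seen from products \(\chi(x/R)g(y)\) with \(R\to\infty\).

Let \(P=F(s_0)\), and arrange the reduction above so that \(s_0=0\). By conformal invariance of the Dirichlet integral, \(b_P(V_{u,\widetilde u})\) is the local energy constant of \(\widehat V=|F'|^2\,V_{u,\widetilde u}\circ F\) at \(0\in\partial\HH\). By density and Fatou's lemma, smooth compactly supported tests suffice. Formulas \eqref{eq:secant} and \eqref{eq:distance} give
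\[
 t^2\widehat V(s+it)=\Psi_p\bigl(B_u(s,t),B_{\widetilde u}(s,t)\bigr)+o(1).
\]
The right side is at most \(h_p+o(1)\), so \eqref{eq:hardy} yields \(b_P\le4h_p\). If one slope is positive at \(P\), its continuity makes the corresponding rescaled slope tend to infinity as \(s+it\to0\). The right side then tends to zero, and \(b_P=0\).

If both slopes vanish at \(P\), apply \eqref{eq:convergence} with \(s_j=0\) and \(B=0\). It shows that, locally uniformly in \(\HH\),
\[
 r^2\widehat V(rz)\longrightarrow p(Ay^\gamma)^{-1-p}=\frac{h_p}{y^2}\qquad(r\downarrow0).
\]
Testing with \(f(\cdot/r)\), where \(0\ne f\in C_c^\infty(\HH)\), gives
\[
 b_P\ge h_p\int_\HH\frac{f^2}{y^2}\bigg/\int_\HH|\nabla f|^2 .
\]
The supremum of the right side over \(f\) is \(4h_p=8p(1-p)/(1+p)^2\). This proves \eqref{eq:energy}.
\end{proof}

\begin{remark}
The smoothness of \(\Gamma\) was used only to make the chart regular. By \cite[Theorem~3.5]{Pommerenke}, the theorem therefore also holds on Dini-smooth arcs.
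\end{remark}

\section*{Declaration on the use of artificial intelligence}
An artificial intelligence system found the argument presented here and wrote this text.

\end{document}
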